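# Theory of optimal quantum control in the presence of cavity-photon shot noise

Claude

*Autonomous unpublished manuscript*

## Abstract

State-transfer protocols for a four-level atom in a cavity are limited by thermal fluctuations of the photon number. Earlier treatments evaluate this dephasing for selected pulses. In this work we bound it for all pulses of limited amplitude, without an adiabatic, secular or Gaussian approximation. We obtain a closed formula for the longest achievable coherence time. It holds at every temperature and dispersive shift, up to thirteen photon lifetimes plus two lifetimes of the excited state. A constantly driven dark state reaches this limit. We then construct a phase gate whose loss of coherence is, for strong driving, the smallest possible among protocols that leave the excited state nearly empty. For a drive amplitude $G$, its leading term is smaller than that of the many-cycle adiabatic protocol of frequency $\omega\ll G$ by a factor $G^2/2\omega^2$.

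## Résumé

Nous bornons le déphasage dû aux photons thermiques d'une cavité pour toute commande d'amplitude limitée d'un atome à quatre niveaux, sans approximation adiabatique, séculaire ou gaussienne. Un état noir soumis à un champ constant atteint cette limite. Nous en déduisons une porte de phase asymptotiquement optimale parmi celles qui peuplent peu l'état excité.

# Chapter 1. Introduction

A quantum state can be moved between two long-lived levels by driving both to a common excited level and following a dark state [1]. With a fourth, undriven level, a round trip gives a phase gate [2], and such gates can be accelerated beyond the adiabatic regime [3]. When the atom sits in a cavity, every thermal photon shifts its levels. One would like to know which pulses best resist this noise, and how much dephasing is unavoidable.

Chamberland [4] posed this problem for equal and opposite shifts of the two driven ground states. Using a secular approximation and a second-order moment expansion, he calculated the fidelity of a repeated adiabatic cycle. He also optimized a path with two Fourier harmonics, which lowered the dephasing exponent by a factor $4/5$. He noted that an equal superposition of the two ground states does not dephase within that theory.

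Non-Gaussian photon noise has been solved for an undriven qubit [5] and for a periodic train of instantaneous pulses [6]. Protection by a constantly driven dark state, in the level scheme used here, was proposed and demonstrated for magnetic noise by Timoney et al. [7]. These works treat particular controls. Variational pulse design has been developed at second order in the noise [8]. Lower bounds on the error are known for separated instantaneous pulses under Gaussian noise [9]. We are not aware of a sharp, nonperturbative limit for photon shot noise that covers every pulse shape.

Our main result is such a limit. Let $\kappa$ be the cavity damping rate, $N_{th}$ its thermal occupation, $\chi$ the shift per photon, $\gamma$ the decay rate of the excited state and $G$ the largest drive amplitude. Define

$$
\tau_*=\frac{\kappa+\chi^2/\kappa+G^2/(\kappa+\gamma/2)}{N_{th}(N_{th}+1)\,\chi^2}. \tag{1.1}
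$$

For all positive values of these parameters, we show that the longest coherence time allowed by any control satisfies

$$
\boxed{\;\max\left\{\tau_*-\frac6\kappa,\ \frac2\gamma\right\}\le\tau_{opt}\le\tau_*+\frac2\gamma+\frac{13}\kappa .\;} \tag{1.2}
$$

For example, $N_{th}=0.01$, $\chi=\kappa$, $G=30\kappa$ and $\gamma=\kappa/100$ give $\tau_*\approx8.9\times10^4/\kappa$. Equation (1.2) then fixes the optimum to $0.25\%$.

In chapter 2 we describe the model and write an exact equation for the coherence. In chapter 3 we derive the upper bound. In chapter 4 we show that it is reached, construct the phase gate and compare it with the protocol of [4].

# Chapter 2. Tripod dynamics and noise

## 2.1 State-transfer protocol

The atom has a spectator state $|0\rangle$ and three active states $|g_1\rangle$, $|g_2\rangle$, $|e\rangle$. We set $\hbar=1$ and define

$$
Z=|g_1\rangle\langle g_1|-|g_2\rangle\langle g_2|,\qquad P=|e\rangle\langle e| .
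$$

As in sections 3.1 and 4.1 of [4], the Hamiltonian in the rotating frame is

$$
H(t)=H_c(t)-\chi(\hat n-n_0)Z,\qquad H_c=i\big(|e\rangle\langle B|-|B\rangle\langle e|\big)+H_{det}. \tag{2.1}
$$

Here $\hat n=\hat a^\dagger\hat a$, and $\chi=g^2/\Delta>0$ in terms of the atom-cavity coupling and detuning. The vector $|B(t)\rangle=\frac12(\Omega_1|g_1\rangle+\Omega_2|g_2\rangle)$ contains the two complex laser amplitudes. The detunings $H_{det}(t)$ are diagonal in the active states and may have any size. The controls are arbitrary piecewise continuous functions, subject only to

$$
|B(t)|=\tfrac12\sqrt{|\Omega_1|^2+|\Omega_2|^2}\le G. \tag{2.2}
$$

Changing $n_0$ amounts to a constant detuning. We take $n_0=N_{th}$ unless stated otherwise, and write $m=n-n_0$.

The cavity has Lindblad operators $\sqrt{\kappa(N_{th}+1)}\,\hat a$ and $\sqrt{\kappa N_{th}}\,\hat a^\dagger$. It starts uncorrelated with the atom, in the thermal state $\pi_n=N_{th}^n/(N_{th}+1)^{n+1}$. We also let $|e\rangle$ decay to the individual lower levels at a total rate $\gamma\ge0$. The model of [4] has $\gamma=0$.

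The goal is to map $\alpha|0\rangle+\beta|g_1\rangle$ to $\alpha|0\rangle+\beta e^{i\varphi}|g_1\rangle$ in a given time $t_f$. Throughout we use

$$
\sigma^2=N_{th}(N_{th}+1),\quad \nu=2N_{th}+1,\quad \lambda=\sigma\chi,\quad \kappa'=\kappa+\frac\gamma2,\quad \tau_0=\frac{\kappa+G^2/\kappa'}{\lambda^2}.
$$

Note that $\nu^2=1+4\sigma^2$ and $\tau_*=\tau_0+1/(\kappa\sigma^2)$.

## 2.2 Density matrix approach

We write the active part of the vector $\langle n|\hat\rho(t)|n\rangle|0\rangle$ as $\alpha^*\beta\,\pi_n\Psi(t,n)$. The Hamiltonian conserves the photon number. Using $\pi_{n+1}/\pi_n=N_{th}/(N_{th}+1)$, the master equation therefore gives the closed equation

$$
\partial_t\Psi=\mathcal L\Psi,\qquad \mathcal L=-iH_c-\frac\gamma2P+i\chi mZ-\kappa\hat k, \tag{2.3}
$$

where

$$
\hat kf(n)=N_{th}(n+1)[f(n)-f(n+1)]+(N_{th}+1)\,n\,[f(n)-f(n-1)].
$$

Equation (2.3) is a stochastic Liouville equation [10]. Let $n(t)$ be the stationary, reversible jump process generated by $-\kappa\hat k$. Along each of its trajectories, let

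$$
\dot\psi=\left(-iH_c-\frac\gamma2P+i\chi m(t)Z\right)\psi . \tag{2.4}
$$

Then $\Psi(t,n)=\mathbb E[\psi(t)\mid n(t)=n]$. Hence the evolution preserves the bound $|\Psi(t,n)|\le1$. It is also a contraction for the inner product $\langle X,Y\rangle=\sum_n\pi_n\langle X(n)|Y(n)\rangle$, whose norm we denote by $\|\cdot\|$.

The coherence with the spectator is carried by $\Psi_0=\sum_n\pi_n\Psi(n)$. We define

$$
\tau_{opt}=\sup\int_0^\infty|\Psi_0(t)|\,dt,
$$

where the supremum runs over all controls and all $n$-independent unit vectors $\Psi(0)$.

For the gate, $\Psi(0)=|g_1\rangle$ and the normalized coherence is $C=e^{-i\varphi}\langle g_1|\Psi_0(t_f)\rangle$. When $|\alpha|=|\beta|$, the fidelity is $F=\frac12(\rho_{00}+\rho_{g_1g_1}+\mathrm{Re}\,C)$. Keeping only trajectories without spontaneous emission gives $F\ge\frac14|1+C|^2\ge\mathrm{Re}\,C$. Thus

$$
\tfrac12(1-\mathrm{Re}\,C)\le1-F\le1-\mathrm{Re}\,C. \tag{2.5}
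$$

## 2.3 Review of photon-number statistics

The orthonormal polynomials of the distribution $\pi_n$ are Meixner polynomials $p_k(n)$. They form a complete set with $p_0=1$, and they satisfy [11]

$$
\hat kp_k=kp_k,\qquad np_k=\sigma(k+1)p_{k+1}+(N_{th}+\nu k)p_k+\sigma kp_{k-1}. \tag{2.6}
$$

It follows that $\mathbb E[m(t')\mid n(t)]=e^{-\kappa|t-t'|}m(t)$, that $\mathbb E\,m^2=\sigma^2$, and that $m_4\equiv\mathbb E\,m^4=\sigma^2(1+9\sigma^2)$.

The operator $\hat k$ is symmetric on polynomially bounded functions and preserves this class. The Meixner coefficients of such functions therefore fall faster than any power of $k$. This justifies the rearrangements of sums made below.

# Chapter 3. Open-system evolution under arbitrary control

## 3.1 Atom-cavity correlation

We expand $\Psi=\sum_k\Psi_kp_k$. Equations (2.3) and (2.6) give

$$
-\frac12\frac d{dt}\|\Psi\|^2=D(\Psi)\equiv\sum_k\left(\kappa k|\Psi_k|^2+\frac\gamma2|P\Psi_k|^2\right), \tag{3.1}
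$$

$$
\begin{aligned}
\dot\Psi_0&=\left(-iH_c-\tfrac\gamma2P\right)\Psi_0+i\lambda Z\Psi_1,\\
\dot\Psi_1&=\left(-iH_c-\tfrac\gamma2P-\kappa\right)\Psi_1+i\lambda Z\Psi_0+i\nu\chi Z\Psi_1+2i\lambda Z\Psi_2 .
\end{aligned} \tag{3.2}
$$

The ground-state part of $\Psi_0$ does not appear in (3.1). It decays only after becoming correlated with the photon number. We measure this correlation by

$$
W=\mathrm{Im}\langle\Psi_0|Z|\Psi_1\rangle .
$$

Using (3.2) and $PZ=0$, we find

$$
\begin{aligned}
\dot W={}&\lambda|Z\Psi_0|^2-\lambda|Z\Psi_1|^2+2\lambda\,\mathrm{Re}\langle\Psi_0|Z^2|\Psi_2\rangle\\
&+\mathrm{Im}\langle\Psi_0|\left(i[H_c,Z]-\kappa Z+i\nu\chi Z^2\right)|\Psi_1\rangle .
\end{aligned} \tag{3.3}
$$

The first term builds up correlation whatever the control does. The control enters only through

$$
i[H_c,Z]=-|e\rangle\langle B|Z-Z|B\rangle\langle e| .
$$

This operator contains no detuning, and it connects the ground states to $|e\rangle$ with strength at most $G$.

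Let $u_g,u_e$ be the lengths of the ground and excited parts of $\Psi_0$, and let $v_g,v_e$ be those of $\Psi_1$. Put $w^2=\sum_{k\ge2}|\Psi_k|^2$ and $M=\sqrt{\kappa^2+\nu^2\chi^2}$. For $0\le\Gamma\le\kappa$ we have $|\kappa-2\Gamma|\le\kappa$, so (3.3) implies

$$
\dot W+2\Gamma W\ge\lambda(u_g^2-v_g^2)-Gu_ev_g-u_g(Mv_g+Gv_e+2\lambda w). \tag{3.4}
$$

## 3.2 Limit on the coherence

We now add a small multiple of $W$ to the squared norm. This device comes from the theory of hypocoercivity [12]. Here its weight must be chosen so that the resulting rate is sharp.

Take an auxiliary rate $\gamma_1>0$ with $\gamma_1\ge\gamma$, and set

$$
\tau=\frac1\Gamma=\tau_*+\frac{10}\kappa+\frac2{\gamma_1},\qquad \epsilon=\frac{2\Gamma}\lambda,\qquad V=\|\Psi\|^2-2\epsilon W. \tag{3.5}
$$

Since $\lambda\tau\ge\kappa/\lambda+10\lambda/\kappa\ge2\sqrt{10}$, we have $\epsilon^2\le1/10$. From $|W|\le|\Psi_0||\Psi_1|$ we obtain

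$$
V\ge(1-\epsilon^2)|\Psi_0|^2,\qquad V\ge(1-\epsilon)\|\Psi\|^2 . \tag{3.6}
$$

Combining (3.1) and (3.4) gives

$$
-\tfrac12(\dot V+2\Gamma V)+\tfrac12(\gamma_1-\gamma)u_e^2\ge\mathcal Q,
$$

where

$$
\begin{aligned}
\mathcal Q={}&\Gamma u_g^2+\left(\tfrac{\gamma_1}2-\Gamma\right)u_e^2+(\kappa-3\Gamma)v_g^2+(\kappa'-\Gamma)v_e^2+(2\kappa-\Gamma)w^2\\
&-\frac{2\Gamma}\lambda\big[Gu_ev_g+u_g(Mv_g+Gv_e+2\lambda w)\big].
\end{aligned}
$$

We show that $\mathcal Q\ge0$ by completing squares. We have $G^2/\lambda^2\le\kappa'\tau_*$ and $\gamma_1\tau/2-1\ge\gamma_1\tau_*/2>0$. Minimizing over $u_e$ therefore lowers the coefficient of $v_g^2$ by

$$
\frac{\Gamma G^2/\lambda^2}{\gamma_1\tau/2-1}\le\frac{2\kappa'\Gamma}{\gamma_1}\le\Gamma\left(1+\frac{2\kappa}{\gamma_1}\right).
$$

The coefficients of $v_g^2$, $v_e^2$ and $w^2$ are then at least $\eta\kappa$, $\eta\kappa'$ and $2\eta\kappa$, with

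$$
\eta=1-\Gamma\left(\frac4\kappa+\frac2{\gamma_1}\right)=\Gamma\left(\tau_*+\frac6\kappa\right)>0 .
$$

Minimizing over these three variables leaves

$$
\mathcal Q\ge\left[\Gamma-\frac{\Gamma^2}{\eta\lambda^2}\left(\frac{M^2}\kappa+\frac{G^2}{\kappa'}+\frac{2\lambda^2}\kappa\right)\right]u_g^2 .
$$

Because $\nu^2=1+4\sigma^2$, the expression in round brackets equals $\lambda^2(\tau_*+6/\kappa)$. The right-hand side is thus zero, and

$$
\dot V\le-2\Gamma V+(\gamma_1-\gamma)u_e^2,\qquad V(0)=1. \tag{3.7}
$$

For $\gamma>0$ we choose $\gamma_1=\gamma$. Equations (3.6) and (3.7) then give, for every control and every time,

$$
\boxed{\;|\Psi_0(t)|\le\frac{e^{-t/\tau_+}}{\sqrt{1-4/(\lambda\tau_+)^2}},\qquad \tau_+=\tau_*+\frac{10}\kappa+\frac2\gamma .\;} \tag{3.8}
$$

The same bound holds for $|C|$ at $t=t_f$. As $\epsilon^2\le1/10$, the prefactor is at most $1+3/(\lambda\tau_+)^2$. Integrating over time and using $\lambda^2\tau_+\ge\kappa$ gives the upper bound in (1.2).

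## 3.3 A note on $\gamma=0$

The term $2/\gamma$ cannot be removed. The state $|e\rangle$ is not shifted by the photons, so leaving the atom there with the lasers off gives $|\Psi_0|=e^{-\gamma t/2}$. This proves $\tau_{opt}\ge2/\gamma$.

Dark-state protocols are designed to avoid $|e\rangle$. For $\gamma=0$ we therefore state the limit in terms of an upper bound $\bar p\in(0,1)$ on the excited-state population averaged over $[0,t_f]$. Since $u_e^2\le\mathbb E|P\psi|^2$, we have $\int_0^{t_f}u_e^2\,dt\le\bar p\,t_f$. Choosing $2/\gamma_1=\sqrt{\bar p}\,\tau$ in (3.5) and integrating (3.7), we find

$$
(1-\epsilon^2)|C|^2\le e^{-2t_f/\tau}+2\sqrt{\bar p}\,\frac{t_f}\tau,\qquad \tau=\frac{\tau_*+10/\kappa}{1-\sqrt{\bar p}} .
$$

We expand for large $G$ at fixed $\kappa,\chi,N_{th},t_f$, where $\epsilon^2=O(G^{-4})$. Using $1-|C|\ge\frac12(1-|C|^2)$, we obtain

$$
1-|C|\ge\left(1-\sqrt{\bar p}\right)^2\frac{\lambda^2\kappa t_f}{G^2}-O(G^{-4}), \tag{3.9}
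$$

uniformly over all controls.

## 3.4 Summary

A bounded drive can undo the correlation between atom and cavity only at a bounded rate, and cavity damping converts what remains into lost coherence. This leads to (3.8) and (3.9). We did not truncate the hierarchy (3.2) or assume that the controls vary slowly.

# Chapter 4. Reaching the limit

## 4.1 Lifetime of the held dark state

We define

$$
|d\rangle=\frac{|g_1\rangle+|g_2\rangle}{\sqrt2},\qquad |b\rangle=Z|d\rangle,
$$

and hold the drive at $|B\rangle=G|b\rangle$ with $H_{det}=0$. This is the dressed-state configuration of [7]. We now bound its lifetime to all orders in $\chi$. In this section and the next we take $\gamma>0$ and treat $n_0$ as adjustable.

Let $S_t=e^{\mathcal Lt}$ and $c(t)=\langle d,S_td\rangle$. Writing $S_td=x|d\rangle+iy|b\rangle+iz|e\rangle$ turns (2.3) into the real system

$$
\dot x=-\kappa\hat kx-\chi my,\qquad \dot y=-\kappa\hat ky+\chi mx-Gz,\qquad \dot z=-\left(\kappa\hat k+\tfrac\gamma2\right)z+Gy . \tag{4.1}
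$$

We take the Laplace transform at $s>0$ and eliminate $y$ and $z$. The result is $Q_s\tilde x=1$, where

$$
Q_s=s+\kappa\hat k+\chi^2m\,R_s(\hat k)\,m,\qquad R_s(k)=\left[s+\kappa k+\frac{G^2}{s+\kappa k+\gamma/2}\right]^{-1}.
$$

The operator $Q_s$ is symmetric and positive, and $\tilde c(s)=\langle\tilde x,Q_s\tilde x\rangle$. For a trial function $f$ of mean one, the Cauchy-Schwarz inequality gives

$$
1=\langle f,Q_s\tilde x\rangle^2\le\langle f,Q_sf\rangle\,\tilde c(s). \tag{4.2}
$$

We choose $f=\sum_k(-r)^kp_k$ with $0<r<1$, and tune the lasers to $n_0=N_{th}-\sigma r$. By (2.6), the coefficients of $mf$ are

$$
(mf)_k=k(-r)^{k-1}(\sigma-\nu r+\sigma r^2).
$$

The $k=0$ coefficient vanishes. For $k\ge1$ we have $R_0(k)\le kR_0(1)=k/(\lambda^2\tau_0)$. The required sums are

$$
\sum_kkr^{2k}=\frac{r^2}{(1-r^2)^2},\qquad \sum_kk^3r^{2k-2}=\frac{1+4r^2+r^4}{(1-r^2)^4}.
$$

In terms of $\mu=r/(1+r^2)$ they give

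$$
\lim_{s\to0}\langle f,Q_sf\rangle\le\frac{1+2\mu^2}{(1-4\mu^2)^2}\left[\kappa\mu^2+\frac1{\tau_0}\left(1-\frac{\nu\mu}\sigma\right)^2\right]. \tag{4.3}
$$

Let $\tau_1=\nu^2/(\kappa\sigma^2)$, so that $\tau_0+\tau_1=\tau_*+4/\kappa$. We take

$$
\mu=\frac\sigma\nu\,\frac{\tau_1}{\tau_0+\tau_1}<\frac12,
$$

which determines $r$ and $n_0$. The square bracket in (4.3) then equals $1/(\tau_0+\tau_1)$. In particular, $\mu^2(\tau_0+\tau_1)\le1/\kappa$.

By (3.6) and (3.7), $\|S_td\|$ decays exponentially, so we may let $s\to0$ in (4.2). Using $(1-4\mu^2)^2/(1+2\mu^2)\ge1-10\mu^2$, we find that the lifetime is positive and obeys

$$
\boxed{\;\tau_h\equiv\int_0^\infty c(t)\,dt\ge(\tau_0+\tau_1)(1-10\mu^2)\ge\tau_*-\frac6\kappa .\;} \tag{4.4}
$$

Since $c(t)\le|\Psi_0(t)|$, this completes the derivation of (1.2).

## 4.2 Shape of the decay

To show that $\tau_h$ is also an exponential decay time, we introduce the bilinear form

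$$
(X,Y)=\sum_n\pi_n\left(X_{g_1}Y_{g_1}+X_{g_2}Y_{g_2}-X_eY_e\right),
$$

with no complex conjugation. It satisfies $|(X,Y)|\le\|X\|\|Y\|$. Whenever $B$ is real, each term of $\mathcal L$ is symmetric for this form, so

$$
(X,e^{\mathcal Lt}Y)=(e^{\mathcal Lt}X,Y). \tag{4.5}
$$

Let $\Phi=\tau_h^{-1}\int_0^\infty S_td\,dt$ and $\delta=\|\Phi-d\|$. Measuring time in units of $\tau_h$, we have $\frac d{dt}S_t\Phi=-S_td$ and $(d,\Phi)=1$. The function $q(t)=(\Phi,S_t\Phi)$ then satisfies $q'=-(S_t\Phi,d)$ and $q''=c$. It follows that

$$
q''+2q'+q=h,\qquad h(t)\equiv\big(\Phi-d,S_t(\Phi-d)\big),\qquad |h|\le\delta^2,
$$

with $q'(0)=-1$ and $q(0)=1+h(0)$.

The function $j=q+q'$ obeys $j'+j=h$ and $j(0)=h(0)$, so $|j|\le\delta^2$. The same argument applied to $q'+q=j$ gives $|q-e^{-t}|\le\delta^2$. Finally, $c=h+q-2j$, so $|c-e^{-t}|\le4\delta^2$.

It remains to bound $\delta$. The Laplace transform of $S_td$ obeys $(s-\mathcal L)\tilde\Psi=d$. Taking the inner product with $\tilde\Psi$ gives $D(\tilde\Psi)\le\tilde c(s)$, and Fatou's lemma yields $D(\Phi)\le1/\tau_h$. The $k=0$ part of $\Phi-d$ is $iy_0|b\rangle+iz_0|e\rangle$, and the last equation of (4.1) gives $Gy_0=\gamma z_0/2$. Comparing $\delta^2$ with $D(\Phi)$ term by term and restoring units, we obtain for all $t$

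$$
\left|c(t)-e^{-t/\tau_h}\right|\le\frac4{\tau_h}\max\left\{\frac1\kappa,\ \frac2\gamma+\frac\gamma{2G^2}\right\}. \tag{4.6}
$$

## 4.3 Phase gate

A gate must begin and end in $|g_1\rangle$. A generic ramp of duration $\sim1/G$ into $|d\rangle$ costs an error of order $\lambda^2/G^2$, which would dominate (3.9) when $\kappa t_f\ll1$. We avoid this with a ramp that prepares the dark state belonging to the actual photon number.

We return to $n_0=N_{th}$, allow $\gamma\ge0$, and assume $\kappa,\lambda\le G$. Appendix A gives a sequence of resonant pulses of total duration

$$
t_r=\frac{15\pi/4+1/2+\sqrt2}G<\frac{14}G .
$$

For a fixed photon number and $\gamma=0$, it performs

$$
|g_1\rangle\to e^{i\varphi}\left(|d\rangle+\frac{i\chi m}G|e\rangle\right)+O(\chi^2). \tag{4.7}
$$

The gate has three stages:

1. Apply this ramp.
2. Hold $|B\rangle=G|b\rangle$ for a time $t_h=t_f-2t_r\ge0$.
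3. Apply the pulses of the $\varphi=0$ ramp in reverse order.

Let $e^{i\varphi}X_\varphi$ be the exact solution of (2.3) after the first stage. The pulses of the last stage are real, so (4.5) gives

$$
C(t_h)=(X_0,S_{t_h}X_\varphi).
$$

We compare $X_\varphi$ with the function

$$
Y=|d\rangle+i\chi mR\left(|b\rangle+\frac G{\kappa'}|e\rangle\right),\qquad R=R_0(1)=\frac1{\lambda^2\tau_0}.
$$

Substituting in (4.1) and using $\hat km=m$, the $|b\rangle$ and $|e\rangle$ components cancel, leaving

$$
\mathcal LY=-\chi^2Rm^2|d\rangle . \tag{4.8}
$$

Appendix A shows that, for every $\varphi$,

$$
\|X_\varphi-Y\|\le\zeta\equiv\gamma t_r+\left(\lambda\kappa+\chi^2\sqrt{m_4}\right)t_r^2, \tag{4.9}
$$

$$
1-\mathrm{Re}\,C(0)\le\varepsilon_r\equiv\gamma t_r+\tfrac83\lambda^2\kappa t_r^3+4m_4\chi^4t_r^4 . \tag{4.10}
$$

With $T=S_{t_h}-1$, the effect of the hold is

$$
C(t_h)-C(0)=(Y,TX_\varphi)+(X_0-Y,TY)+\big(X_0-Y,T(X_\varphi-Y)\big).
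$$

The first term equals $\int_0^{t_h}(\mathcal LY,S_tX_\varphi)\,dt$. Since $|S_tX_\varphi|\le1$ for each $n$, equation (4.8) bounds it by $t_h\chi^2R\sigma^2=t_h/\tau_0$. The second term is at most $\zeta t_h\|\mathcal LY\|$, and the third is at most $2\zeta^2$. We conclude that

$$
\boxed{\;1-\mathrm{Re}\,C\le\frac{t_f}{\tau_0}\left(1+\frac{\zeta\sqrt{m_4}}{\sigma^2}\right)+\varepsilon_r+2\zeta^2 .\;} \tag{4.11}
$$

This bound includes leakage and all orders of the photon noise. Its last two terms do not depend on $t_f$.

## 4.4 Comparison with the many-cycle evolution

We now set $\gamma=0$, as in [4], and take $G$ large with the other parameters fixed. Then $\zeta=O(G^{-2})$ and $\varepsilon_r=O(G^{-3})$, so

$$
1-\mathrm{Re}\,C\le\frac{\lambda^2\kappa t_f}{G^2}+O(G^{-3}).
$$

During the hold, $\|S_tX_\varphi-Y\|\le\zeta+t_f\|\mathcal LY\|=O(G^{-2})$. Since $(d,Y)=1$, the excited-state population is at most

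$$
\mathbb E\left|e^{-i\varphi}\psi-d\right|^2=2-2\,\mathrm{Re}\,(d,S_tX_\varphi)=O(G^{-2}).
$$

The ramps occupy a fraction $O(1/G)$ of the time, so $\bar p=O(1/G)$. The gate therefore meets the lower bound (3.9).

This solves the path-optimization problem of [4] for strong driving. Among all families of protocols with $\bar p\to0$, for any $\varphi$ and any $\kappa t_f$, the smallest loss of coherence is

$$
\boxed{\;1-\mathrm{Re}\,C=\big(1+o(1)\big)\,N_{th}(N_{th}+1)\left(\frac{g^2}\Delta\right)^2\frac{\kappa t_f}{G^2}.\;} \tag{4.12}
$$

In the many-cycle protocol, the dark-state mixing angle follows $\cos2\theta=\cos\omega t$, with $\omega t_f$ a multiple of $2\pi$. The result of section 4.3 of [4] is

$$
-\ln|C|=\frac{\lambda^2}2\left[\frac{\kappa t_f}{\omega^2+\kappa^2}-\frac{2\kappa^2(1-e^{-\kappa t_f})}{(\omega^2+\kappa^2)^2}\right].
$$

For $\omega\gg\kappa$ this is $\lambda^2\kappa t_f/2\omega^2$, and it requires $\omega\ll G$. At equal duration and equal peak amplitude, the leading term of (4.12) is smaller by $G^2/2\omega^2$, which is $50$ at $\omega=G/10$. The optimized two-harmonic path of [4] gains a factor $5/4$. By (2.5), our gain in $1-F$ is at least $G^2/4\omega^2$ to the same order.

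## 4.5 Summary

A variational argument showed that the held dark state reaches the limit of chapter 3. Compensated ramps then turned it into a phase gate. Table 1 collects the conditions.

| Result | Valid for | Sharp when |
|---|---|---|
| Coherence time (1.2), (3.8), (4.4) | all positive parameters | $\tau_*\gg1/\kappa,\ 1/\gamma$ |
| Exponential decay (4.6) | all positive parameters | $\tau_*\gg1/\kappa,\ 1/\gamma,\ \gamma/G^2$ |
| Phase gate (4.11) | $\kappa,\lambda\le G$ and $t_f\ge2t_r$ | $\gamma=0$, $G\to\infty$, among protocols with $\bar p\to0$ |

**Table 1**: Range of validity of the results.

# Chapter 5. Conclusion

We determined how long a driven tripod can keep its coherence under thermal photon shot noise. The answer (1.2) covers adiabatic, accelerated and composite pulses, at any temperature and any ratio $\chi/\kappa$. When $\tau_*$ greatly exceeds the photon and excited-state lifetimes, no modulation improves appreciably on a constant drive. For strong driving, an explicit phase gate attains the corresponding limit (4.12).

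Three gaps remain. When $\tau_*$ and $2/\gamma$ are comparable and much longer than $1/\kappa$, our bounds differ by up to a factor of about two. The sharp constant refers to the coherence, and fixes the optimal infidelity only within the factor of two in (2.5). The constants in the ramp estimates are crude, so (4.11) approaches the limit only for very large $G$.

The ramps are non-adiabatic and assume calibrated pulse areas. All results refer to the dispersive model (2.1) with an undriven spectator, no feedback, and no thermal excitation of the atom through the cavity.

# Appendix A. Finding the ramp

## A.1 Pulse sequence

We set $G=1$, $\gamma=0$ and $H_{det}=0$, and fix $m$. With $A=|e\rangle\langle B|-|B\rangle\langle e|$, the solution of (2.4) is $\psi=\psi^0+i\chi m\xi+O(\chi^2)$, where

$$
\dot\psi^0=A\psi^0,\qquad \dot\xi=A\xi+Z\psi^0,\qquad \psi^0(0)=g_1,\quad \xi(0)=0.
$$

We steer $\xi$ in the manner of composite pulses [13]. For $\varphi=0$ the sequence is as follows.

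| Step | $B$ | Duration | Final $\psi^0$ | Final $\xi$ |
|---|---|---|---|---|
| 1 | $0$ | $1/2$ | $g_1$ | $g_1/2$ |
| 2 | $g_1$, then $-g_1$ | $3\pi/4$, then $\pi/4$ | $e$ | $\frac\pi2e$ |
| 3 | $g_2$ | $\pi$ | $-e$ | $0$ |
| 4 | $d$ | $\pi/2$ | $d$ | $b$ |
| 5 | $b$ | $5\pi/4$ | $d$ | $e-\sqrt2\,b$ |
| 6 | $0$ | $\sqrt2$ | $d$ | $e$ |

In steps 1 and 6 the drive is off, and $\xi$ grows at the constant rate $Z\psi^0$.

In step 2, $\psi^0=\cos\vartheta\,g_1+\sin\vartheta\,e$, where $\vartheta$ runs from $0$ to $3\pi/4$ and back to $\pi/2$. The component of $\xi$ along $\psi^0$ gains $\int\cos^2\vartheta\,dt=\pi/2-1/2$. The change in the transverse component is proportional to $\int\sin\vartheta\cos\vartheta\,dt=\frac14-\frac14=0$.

In step 3, $\psi^0=\cos t\,e-\sin t\,g_2$. The two components gain $-\int_0^\pi\sin^2t\,dt=-\pi/2$ and $\int_0^\pi\sin t\cos t\,dt=0$.

In step 4, $\psi^0=-\cos t\,e+\sin t\,d$. Here $Z\psi^0=\sin t\,b$ and $Ab=0$, so $\xi$ gains $b$.

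In step 5, write $\xi=yb+ze$, so that $\dot y=1-z$ and $\dot z=y$. The complex number $y+i(z-1)$ rotates at unit speed from $\sqrt2e^{-i\pi/4}$ to $-\sqrt2$.

For general $\varphi$, we multiply $B$ by $e^{-i\varphi}$ in step 2 only. At the end of that step both $\psi^0$ and $\xi$ are proportional to $|e\rangle$, so both acquire the factor $e^{i\varphi}$. This proves (4.7).

## A.2 Estimates for the ramp errors

We restore $G$ and let $m(t)$ fluctuate. Over a time $t$, spontaneous decay changes the solution of (2.4) by at most $\gamma t/2$. Without decay, two iterations of Duhamel's formula give

$$
\psi(t)=\psi^0(t)+i\chi\int_0^tm(t')\,v(t')\,dt'+\psi^{(2)} . \tag{A.1}
$$

Here $v(t')$ is $Z\psi^0(t')$ propagated to time $t$ without noise, so $|v|\le1$ and $\int_0^tv\,dt'=\xi(t)$. The remainder obeys $|\psi^{(2)}|\le\frac12(\chi\int_0^t|m|\,dt')^2$, which gives

$$
\mathbb E|\psi^{(2)}|^2\le\tfrac14m_4\chi^4t^4 .
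$$

To obtain (4.9), we condition (A.1) on $n(t_r)$. This replaces $m(t')$ by $e^{-\kappa(t_r-t')}m$, so

$$
\left\|X_\varphi-d-\frac{i\chi m}Ge\right\|\le\frac\zeta2 .
$$

Since $GR/\kappa'=(1-\kappa R)/G$, and since $\kappa,\lambda\le G$ and $Gt_r>13$, we also have

$$
\left\|Y-d-\frac{i\chi m}Ge\right\|=\lambda R\sqrt{1+\frac{\kappa^2}{G^2}}\le\frac{\sqrt2\,\lambda\kappa'}{G^2}\le\frac\zeta2 .
$$

Adding these two inequalities gives (4.9).

To obtain (4.10), we consider the two ramps back to back. For fixed $m$ and $\gamma=0$, let $U'$ be the unitary of the reversed ramp. By the symmetry (4.5), $U'^\dagger g_1$ is obtained from the output of the $\varphi=0$ ramp by complex conjugation and a sign change of the $e$ component. This operation leaves $d+i\chi me/G$ unchanged. Hence $U'$ maps the state (4.7) to $e^{i\varphi}g_1+O(\chi^2)$, which means that $\int_0^{2t_r}v\,dt'=0$.

The mean square of the first-order term in (A.1) is then

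$$
\lambda^2\iint\left(e^{-\kappa|t'-t''|}-1\right)\langle v(t')|v(t'')\rangle\,dt'dt''\le\lambda^2\kappa\,\frac{(2t_r)^3}3 .
$$

Without decay, $1-\mathrm{Re}\,C(0)=\frac12\mathbb E|\psi-\psi^0|^2$. This is at most the sum of the mean squares of the last two terms of (A.1), evaluated at $t=2t_r$. Adding $\gamma t_r$ for the decay gives (4.10).
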